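\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage[mathscr]{euscript}

\def\R{{\mathbb R}}
\def\E{\mathscr{E}}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\BV}{BV}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Finite perimeter without heat kernel estimates]{Sets of finite perimeter and the heat semigroup in metric spaces, without heat kernel estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marola, Miranda Jr.\ and Shanmugalingam showed that, in a complete doubling metric measure space with a $1$-Poincar\'e inequality, finiteness of the perimeter of a set can be detected from the heat it loses to a thin collar in a short time. We give a short proof of this theorem that uses no heat kernel estimate, no covering and no partition of unity. It gives two-sided bounds for every set of finite measure, and it also yields their characterization of $\BV$ functions by a near-diagonal energy.
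\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the relation between perimeter and heat flow in a complete metric measure space $(X,d,\mu)$ that is doubling and supports a $1$-Poincar\'e inequality. We give simpler proofs of the two main results of Marola, Miranda Jr.\ and Shanmugalingam \cite[Theorems 3.1 and 4.1]{MMS}. The first, Theorem~\ref{thm:BV} below, describes $\BV(X)$ by a near-diagonal energy. The second, Theorem~\ref{thm:Ledoux}, describes the sets of finite perimeter by the heat semigroup $(T_t)$. We obtain it in the form
\begin{equation}\label{eq:main}
\frac{P(E)}{C}\le \liminf_{t\to0^+}\frac1{\sqrt t}\int_{E^{\sqrt t}\setminus E}T_t\chi_E\,d\mu
\le\sup_{t>0}\frac1{\sqrt t}\int_{X\setminus E}T_t\chi_E\,d\mu\le CP(E)
\end{equation}
for all measurable sets $E$ of finite measure, where $E^r=\bigcup_{x\in E}B_r(x)$.

\subsection{Earlier Ledoux-type characterizations}
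In $\R^n$, the last inequality in \eqref{eq:main} is due to Ledoux \cite{L}, and the resulting characterization of finite perimeter to Miranda Jr., Pallara, Paronetto and Preunkert \cite{MPPP}. The metric space proof in \cite{MMS} rests on Sturm's two-sided Gaussian bounds \cite{St}, which come from the parabolic Harnack inequality. The lower Gaussian bound is combined with a discrete convolution. The upper one is combined with a covering of the collar $E^{\sqrt t}\setminus E$, the relative isoperimetric inequality and a sum over annuli, and this part requires the extra hypothesis
\begin{equation}\label{eq:Mink}
\liminf_{\varrho\to0^+}\frac{\mu((\partial E)^\varrho)}{\varrho}\le CP(E).
\end{equation}

Alonso-Ruiz, Baudoin, Chen, Rogers, Shanmugalingam and Teplyaev \cite[Section 4]{ABC} later identified Besov classes defined by the semigroup with those defined by the metric; see also \cite{GYZ}. Their result and \cite[Theorem 3.1]{MMS} already make \eqref{eq:Mink} unnecessary, so we claim no novelty for its removal. That route again uses both Gaussian bounds. For more general near-diagonal energies, see \cite{DS,LPZ}, where the passage from the energy to the total variation is made, as in \cite{MMS}, by approximation with Lipschitz functions.

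\subsection{The method and its sources}
We use one smoothing operator throughout, the average against a tent function of width $r=\sqrt t$, and we replace each Gaussian bound by a short direct argument.

For the upper estimate, the heat lost by $E$ is bounded by a quadratic form in $\chi_E$. The inequality $1-e^{-\xi}\le\min\{1,\xi\}$ reduces this form to $L^2$ norms of the smoothing error and of the slope of the smoothed function. For a characteristic function, these are controlled by the corresponding $L^1$ norms. This takes three lines.

For the lower estimate, we truncate the smoothed function. Its slope is then carried by the points near which both $E$ and $X\setminus E$ have substantial density. So we need only know that two sets of substantial density in a ball exchange a definite amount of heat. This is much less than a pointwise kernel bound, and Lemma~\ref{lem:exchange} derives it from the Poincar\'e inequality by one differentiation.

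The individual devices are classical. Normalized Lipschitz kernels are standard on spaces of homogeneous type, as in Coifman's construction in \cite{DJS}. The spectral estimate is one half of the $K$-functional description of a semigroup \cite{BB}. The logarithm in Lemma~\ref{lem:exchange}, and its combination with the semigroup law, go back to Nash \cite{N} and Fabes and Stroock \cite{FS}; logarithms of $T_t\chi_F$ in Dirichlet spaces were used by Hino and Ram\'irez \cite{HR}. Averaging the Poincar\'e inequality over centres is taken from \cite{DS,LPZ}, and the choice of good level sets follows \cite{BH,ADG}. Our contribution is to arrange these devices so that no heat kernel theory is needed.

\subsection{Organization of the paper}
Section~\ref{sec:basic} lists the background that we use. Section~\ref{sec:BV} introduces the smoothing and proves Theorem~\ref{thm:BV}. Section~\ref{sec:Ledoux} proves Theorem~\ref{thm:Ledoux}, including the approximation statement of \cite{MMS}.

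\section{Basic concepts}\label{sec:basic}

The setting is that of \cite{MMS}. General references are \cite{HKST} for analysis on metric spaces and \cite{FOT} for Dirichlet forms.

\subsection{Standing assumptions}
The space $(X,d)$ is complete, and $\mu$ is a Borel regular measure with $0<\mu(B_{2r}(x))\le c_D\mu(B_r(x))<\infty$ for all open balls $B_r(x)$. We write $f_B=\fint_Bf\,d\mu$ for the mean of $f$ on a ball $B$, and $aB$ for the concentric dilate. We assume that there are $c_P>0$ and $\lambda\ge1$ such that
\begin{equation}\label{eq:PI}
\int_B|f-f_B|\,d\mu\le c_Pr\int_{\lambda B}\lip f\,d\mu,
\qquad \lip f(x)=\limsup_{y\to x}\frac{|f(y)-f(x)|}{d(x,y)},
\end{equation}
for all balls $B$ of radius $r$ and all Lipschitz $f$. Closed balls are compact, so \eqref{eq:PI} also holds for locally Lipschitz $f$. The letter $C$ denotes constants depending only on $c_D$, $c_P$, $\lambda$ and the comparison constants of the differentiable structure below.

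If $d(x,y)<r$, then $\mu(B_r(y))\le c_D\mu(B_r(x))$. By Fubini's theorem, therefore,
\begin{equation}\label{eq:avg}
\int_X\fint_{B_r(x)}g\,d\mu\,d\mu(x)\le c_D\int_Xg\,d\mu\qquad\text{for }g\ge0.
\end{equation}

\subsection{Differentiable structure and semigroup}
We fix a Cheeger derivative $D$ on the Sobolev space $N^{1,2}(X)$; see \cite{C,FHK,Sh}. It is linear and obeys the product and chain rules. A locally Lipschitz $f$ with $f,\lip f\in L^2(X)$ belongs to $N^{1,2}(X)$, and $C^{-1}\lip f\le|Df|\le C\lip f$ a.e. Such functions are dense in $N^{1,2}(X)$, so \eqref{eq:PI} holds on $N^{1,2}(X)$ with $C|Df|$ in place of $\lip f$.

Let $(T_t)_{t\ge0}$ be the semigroup of the Dirichlet form $\E(f,g)=\int_XDf\cdot Dg\,d\mu$ with domain $N^{1,2}(X)$. We use only the following properties, which hold for every Dirichlet form.
\begin{enumerate}
\item[(a)] The semigroup is self-adjoint and strongly continuous on $L^2(X)$, and $0\le v\le1$ implies $0\le T_tv\le1$. By symmetry, $\int_XT_t\chi_E\,d\mu\le\mu(E)$ when $\mu(E)<\infty$.
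\item[(b)] For $v\in L^2(X)$ and $s>0$, the function $T_sv$ lies in the domain of $\E$ and is continuously differentiable in $s$ with values in $L^2(X)$. Moreover $\int_X\varphi\,\partial_sT_sv\,d\mu=-\E(T_sv,\varphi)$ for all $\varphi$ in that domain.
\item[(c)] The quadratic form $Q_t(v)=\int_Xv\,(v-T_tv)\,d\mu$ satisfies
\[
0\le Q_t(v)\le\min\{\|v\|_2^2,\ t\,\E(v,v)\},
\]
by the spectral theorem and $0\le1-e^{-\xi}\le\min\{1,\xi\}$ for $\xi\ge0$.
\end{enumerate}

\subsection{BV functions and perimeter}
As in \cite{Mr}, the total variation of $u\in L^1(X)$ is
\[
\|Du\|(X)=\inf\Big\{\liminf_{j\to\infty}\int_X\lip f_j\,d\mu:\ f_j\in{\rm Lip}_{\rm loc}(X),\ f_j\to u\text{ in }L^1_{\rm loc}(X)\Big\},
\]
and $u\in\BV(X)$ when it is finite. The definition in \cite{MMS} uses minimal $1$-weak upper gradients, which agree a.e.\ with $\lip f_j$ in our setting \cite{C,HKST}. The perimeter of a set of finite measure is $P(E)=\|D\chi_E\|(X)$. A diagonal argument shows that the total variation is lower semicontinuous in $L^1(X)$.

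\section{BV functions and the near-diagonal energy}\label{sec:BV}

For $u\in L^1(X)$ and $r>0$, put
\[
J_r(u)=\frac1r\iint_{\{d(x,y)<r\}}\frac{|u(x)-u(y)|}{\sqrt{\mu(B_r(x))}\sqrt{\mu(B_r(y))}}\,d\mu(x)\,d\mu(y).
\]

\begin{theorem}\label{thm:BV}
Every $u\in L^1(X)$ satisfies
\[
C^{-1}\|Du\|(X)\le\liminf_{r\to0^+}J_r(u)\le\sup_{r>0}J_r(u)\le C\|Du\|(X).
\]
In particular, $u\in\BV(X)$ exactly when the limit inferior is finite.
\end{theorem}

We work with the mean deviation
\[
\omega_ru(x)=\fint_{B_r(x)}|u(y)-u(x)|\,d\mu(y).
\]
By doubling, $J_r(u)$ and $r^{-1}\|\omega_ru\|_1$ agree up to a factor $\sqrt{c_D}$. Define the tent function $\kappa(x,y)=(1-2d(x,y)/r)_+$, and set
\[
m(x)=\int_X\kappa(x,y)\,d\mu(y),\qquad u_r(x)=\frac1{m(x)}\int_X\kappa(x,y)u(y)\,d\mu(y).
\]
Both integrals are locally Lipschitz in $x$ and $m>0$, so $u_r$ is locally Lipschitz. Also
\begin{equation}\label{eq:m}
m(z)\ge\tfrac12\mu(B_{r/4}(z))\ge(2c_D^3)^{-1}\mu(B_r(x))\qquad\text{for }z\in B_{r/2}(x).
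\end{equation}

\begin{lemma}\label{lem:smooth}
For $x\in X$ and $z\in B_{r/2}(x)$,
\[
|u_r(x)-u(x)|\le C\omega_ru(x),\qquad |u_r(z)-u_r(x)|\le C\,\frac{d(x,z)}r\,\omega_ru(x).
\]
In particular, $r\lip u_r\le C\omega_ru$.
\end{lemma}

\begin{proof}
The first bound is immediate from \eqref{eq:m}. Since $u-u_r(x)$ has integral zero against $\kappa(x,\cdot)$,
\[
u_r(z)-u_r(x)=\frac1{m(z)}\int_{B_r(x)}\big(\kappa(z,y)-\kappa(x,y)\big)\big(u(y)-u_r(x)\big)\,d\mu(y).
\]
The first factor of the integrand is at most $2d(x,z)/r$ in absolute value, and the second at most $|u(y)-u(x)|+C\omega_ru(x)$. Apply \eqref{eq:m} again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BV}]
Suppose that the limit inferior is finite, and take a sequence $r\to0$ realizing it. By Lemma~\ref{lem:smooth}, $\|u_r-u\|_1\le CrJ_r(u)\to0$ and $\int_X\lip u_r\,d\mu\le CJ_r(u)$. This proves the first inequality.

For the last, let $f$ be locally Lipschitz. If $d(x,y)<r$, then for every $z\in B_r(x)$ the ball $B_{2r}(z)$ contains $x$ and $y$ and has measure at most $c_D^2\mu(B_r(x))$. Fubini's theorem, \eqref{eq:PI} and \eqref{eq:avg} give
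\begin{align*}
\|\omega_rf\|_1&\le c_D^4\int_X\fint_{B_{2r}(z)}\fint_{B_{2r}(z)}|f(x)-f(y)|\,d\mu(x)\,d\mu(y)\,d\mu(z)\\
&\le Cr\int_X\fint_{B_{2\lambda r}(z)}\lip f\,d\mu\,d\mu(z)\le Cr\int_X\lip f\,d\mu.
\end{align*}
Apply this to a sequence $f_j$ as in the definition of $\|Du\|(X)$, pass to a subsequence that realizes the limit inferior and converges a.e., and use Fatou's lemma.
\end{proof}

\section{Sets of finite perimeter: The Ledoux-type theorem}\label{sec:Ledoux}

For a measurable set $E$ of finite measure, put
\[
L_t(E)=\frac1{\sqrt t}\int_{E^{\sqrt t}\setminus E}T_t\chi_E\,d\mu.
\]

\begin{theorem}\label{thm:Ledoux}
Let $E\subset X$ be $\mu$-measurable with $\mu(E)<\infty$.
\begin{enumerate}
\item We have $P(E)\le C\liminf_{t\to0^+}L_t(E)$.
\item For every $t>0$,
\[
L_t(E)\le\frac1{\sqrt t}\int_{X\setminus E}T_t\chi_E\,d\mu\le CP(E).
\]
\item If $P(E)<\infty$, there are open sets $E_k$ of finite perimeter, each satisfying \eqref{eq:Mink}, such that $\chi_{E_k}\to\chi_E$ in $L^1(X)$ and
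\[
P(E)\le\lim_{k\to\infty}\liminf_{t\to0^+}L_t(E_k)\le CP(E).
\]
\end{enumerate}
Thus $E$ has finite perimeter if, and only if, $\liminf_{t\to0^+}L_t(E)<\infty$.
\end{theorem}

The following lemma takes the place of the Gaussian lower bound. It follows at once from that bound, so a reader willing to quote \cite{St}, as is done in \cite{MMS}, may skip its proof.

\begin{lemma}\label{lem:exchange}
For each $\delta>0$ there is $c>0$, depending only on $\delta$ and the data, with the following property. If $B=B_r(z)$, and $F,G\subset B$ are measurable sets of measure at least $\delta\mu(B)$, then
\[
\int_GT_{r^2}\chi_F\,d\mu\ge c\,\mu(B).
\]
\end{lemma}

\begin{proof}
Let $t=r^2$, $N\ge1$ and $M=e^N-1$. The constants $C$ below do not depend on $N$. The functions
\[
f_s=\log(1+MT_s\chi_F),\qquad g_s=\log(1+MT_s\chi_G)
\]
take values in $[0,N]$, and $f_0=N\chi_F$. For $R\ge r$, let $\eta=\min\{1,(2-d(\cdot,z)/R)_+\}$. Property (b) with $\varphi=M\eta^2e^{-f_s}$ gives
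\begin{align*}
\frac d{ds}\int_X\eta^2f_s\,d\mu&=\int_X\big(\eta^2|Df_s|^2-2\eta\,D\eta\cdot Df_s\big)\,d\mu\\
&\ge\frac12\int_X\eta^2|Df_s|^2\,d\mu-2\int_X|D\eta|^2\,d\mu.
\end{align*}
We integrate in time and use $|D\eta|\le CR^{-1}$ on the support of $\eta$. For $0<s\le t$, this yields
\begin{equation}\label{eq:log}
N\mu(F)+\frac12\int_0^s\!\int_{B_R(z)}|Df_\tau|^2\,d\mu\,d\tau\le\int_{B_{2R}(z)}f_s\,d\mu+C\mu(B_R(z)).
\end{equation}

Taking $R=r$ shows that $(f_s)_{2B}\ge\delta N/c_D-C$ for all $s\in(0,t]$, and the same holds for $g_s$. Taking $R=2\lambda r$ and $s=t$, and using $f_t\le N$, we find a time $s\in(0,t)$ with $r^2\fint_{2\lambda B}|Df_s|^2\,d\mu\le CN$. At this time, the Poincar\'e and Cauchy--Schwarz inequalities give $\fint_{2B}|f_s-(f_s)_{2B}|\,d\mu\le C\sqrt N$. Since $0\le g_{t-s}\le N$,
\[
\fint_{2B}f_s\,g_{t-s}\,d\mu\ge(f_s)_{2B}(g_{t-s})_{2B}-CN^{3/2}\ge(\delta N/c_D-C)_+^2-CN^{3/2}.
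\]
Fix $N$ so large that the right-hand side is at least $1$. As $\log(1+\xi)\le\xi$,
\[
\mu(B)\le M^2\int_XT_s\chi_F\,T_{t-s}\chi_G\,d\mu=M^2\int_GT_t\chi_F\,d\mu.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Ledoux}]
For $r>0$, write $\theta=(\chi_E)_r$ and $\omega=\omega_r\chi_E$. Both take values in $[0,1]$, so $\theta$ is $C/r$-Lipschitz by Lemma~\ref{lem:smooth}.

\smallskip
(1) Let $r=\sqrt t$ and $Z=\{\frac13\le\theta\le\frac23\}$. For $z\in Z$, the sets $F=B_{r/2}(z)\cap E$ and $G=B_{r/2}(z)\setminus E$ have measure at least $m(z)/3\ge(6c_D^3)^{-1}\mu(B_r(z))$. Since $F$ is nonempty, $G\subset E^r\setminus E$. Hence Lemma~\ref{lem:exchange} gives
\[
c\le\fint_{B_r(z)}\chi_{E^r\setminus E}\,T_t\chi_E\,d\mu\qquad\text{for all }z\in Z.
\]
Integrating over $Z$ and using \eqref{eq:avg}, we get $\mu(Z)\le CrL_t(E)$. The function $h_r=\min\{1,(3\theta-1)_+\}$ is $C/r$-Lipschitz and locally constant outside $Z$, so
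\[
\int_X\lip h_r\,d\mu\le\frac Cr\,\mu(Z)\le CL_t(E).
\]
Moreover $|h_r-\chi_E|\le3|\theta-\chi_E|\le C\omega$, and $\omega\to0$ boundedly a.e.\ as $r\to0$, by the Lebesgue differentiation theorem. Thus $h_r\to\chi_E$ in $L^1_{\rm loc}(X)$, and (1) follows from the definition of $P(E)$.

\smallskip
(2) Assume $P(E)<\infty$, and let $r=\sqrt t$. By Theorem~\ref{thm:BV} and $\omega\le1$, we have $\|\omega\|_2^2\le\|\omega\|_1\le CrP(E)$. Properties (a) and (c) and Lemma~\ref{lem:smooth} now give
\begin{align*}
\int_{X\setminus E}T_t\chi_E\,d\mu&\le Q_t(\chi_E)\le2Q_t(\chi_E-\theta)+2Q_t(\theta)\\
&\le2\|\chi_E-\theta\|_2^2+2r^2\E(\theta,\theta)\le C\|\omega\|_2^2\le CrP(E).
\end{align*}

\smallskip
(3) We use level sets of $\theta$. One level would give the claim with $C^{-1}P(E)$ on the left. To obtain $P(E)$ itself we use an odd number $n$ of levels; the constants below do not depend on $n$. For $\varrho<r/2$, let
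\[
W_\varrho(s)=\{x\in X:\ |\theta(x)-s|\le C\varrho\,\omega(x)/r\},
\]
with $C$ as in Lemma~\ref{lem:smooth}. This set contains every $x$ such that $s$ lies between two values of $\theta$ on $B_\varrho(x)$. By Fubini's theorem,
\[
\int_\R\mu(W_\varrho(s))\,ds=2C\varrho\,\|\omega\|_1/r\le C\varrho P(E).
\]
Put $s_i=s_1+\frac{i-1}{3n}$ for $1\le i\le n$. Averaging over $s_1\in(\frac13,\frac13+\frac1{3n})$ and using Fatou's lemma, we can choose these levels in $(\frac13,\frac23)$ so that
\begin{equation}\label{eq:levels}
\liminf_{\varrho\to0^+}\frac1\varrho\sum_{i=1}^n\mu(W_\varrho(s_i))\le CnP(E).
\end{equation}
In particular, the sets $\{\theta=s_i\}$ are null. Define the open sets
\[
U_i=\{\theta>s_i\},\qquad U=\theta^{-1}\big((s_1,s_2)\cup(s_3,s_4)\cup\dots\cup(s_n,\infty)\big).
\]
Each differs from $E$ by a set of measure at most $3\|\theta-\chi_E\|_1\le CrP(E)$. If $B_\varrho(x)$ meets both $U$ and its complement, then $x\in\bigcup_iW_\varrho(s_i)$. This union therefore contains both $(\partial U)^\varrho$ and $\{\omega_\varrho\chi_U\ne0\}$. By \eqref{eq:levels} and Theorem~\ref{thm:BV},
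\begin{equation}\label{eq:up}
P(U)+\liminf_{\varrho\to0^+}\frac{\mu((\partial U)^\varrho)}\varrho\le CnP(E).
\end{equation}

For small $\varrho$, at most one level separates the values of $\theta$ at two points within distance $\varrho$, so $\omega_\varrho\chi_U=\sum_i\omega_\varrho\chi_{U_i}$ a.e. For small $r$, lower semicontinuity gives $P(U_i)\ge P(E)/2$ for all $i$. Theorem~\ref{thm:BV} then yields
\begin{equation}\label{eq:down}
P(U)\ge C^{-1}\sum_{i=1}^nP(U_i)\ge C^{-1}nP(E).
\end{equation}
By \eqref{eq:up} and \eqref{eq:down}, the set $U$ satisfies \eqref{eq:Mink}. By parts (1) and (2), $\liminf_{t\to0^+}L_t(U)$ lies between $C^{-1}nP(E)$ and $CnP(E)$. Fix an odd $n\ge C$, let $E_k$ be the set $U$ obtained for $r=r_k\to0$, and pass to a subsequence along which these limits inferior converge.
\end{proof}

\begin{remark}
In the version of \cite[Theorem 4.1]{MMS} to which we refer, the integral of $T_t\chi_{E_k}$ in the approximation statement is printed over $E^{\sqrt t}\setminus E$. It has to be read over $E_k^{\sqrt t}\setminus E_k$, as in part (3), since otherwise the statement fails for every choice of constants. Indeed, let $V\subset\R^2$ be a dense open set of finite perimeter and area less than $1$, and let $E=([0,1]^2\setminus V)\cup\mathbb Q^2$. Then $E$ has positive area and finite perimeter, and $E^{\sqrt t}=\R^2$. For every nonempty open set $U$ of finite area, $\int_{\R^2\setminus E}T_t\chi_U\,dx\to|U\setminus E|>0$, so the quotient by $\sqrt t$ tends to infinity.
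\end{remark}

\end{document}
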